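# A universal asymptotic law for synchronous bud generating systems, and the number of AVL trees

Claude

*Autonomous unpublished manuscript*

**Abstract.** Giraudo proved that the language of an unambiguous bud generating system has an algebraic generating series. For the synchronous language he obtained a functional equation and a recurrence. We determine the nature and growth of the synchronous series for any number of colours, under combinatorial conditions on the rules. The series is transcendental, and its coefficients have exact order $\rho^{-n}/n$ unless the rules are quasi-homogeneous. When a critical orbit converges geometrically, we obtain a log-periodic asymptotic formula and the distribution of the height. As an application we prove the formula for the number of AVL trees that Odlyzko announced in 1984, with relative error $O(1/n)$. We extend the formula to every height tolerance, and we show that the AVL series is not D-finite.

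## 1. Introduction

### 1.1. Setting

A bud generating system [G] has $k$ colours, some of them initial and some terminal, and finitely many rules. Each rule has an output colour and a nonempty word of input colours. One starts from an initial colour and repeatedly applies rules at all inputs simultaneously. The *synchronous language* consists of the results whose inputs are all terminal.

Let $c_{a,\gamma}$ count the rules with output $a$ and with $\gamma_b$ inputs of each colour $b$. Put
$$g_a(y)=\sum_{\gamma\in\Gamma_a}c_{a,\gamma}\,y^\gamma,\qquad \Gamma_a=\{\gamma: c_{a,\gamma}>0\}\subset\mathbb N^k\setminus\{0\}.$$
We assume that every $\Gamma_a$ is nonempty. Write $g^h$ for the $h$-th iterate of $g=(g_1,\dots,g_k)$ and $g'$ for its Jacobian matrix.

Giraudo's main enumerative results, under his standing finiteness hypotheses, are the following. The ordinary language of an unambiguous system has an algebraic series [G, Theorem 3.3.13]. The synchronous language of a synchronously unambiguous system is counted by the equations $f_a=y_a+f_a\circ g$ and by an equivalent recurrence [G, Proposition 3.4.7 and Theorem 3.4.8]. Its series by arity is therefore
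$$S(t)=\sum_n s_nt^n=\sum_{h\ge0}\ell(P_h(t)),\qquad P_h(t)=g^h(t\tau),$$
where $\tau$ is the indicator vector of the terminal colours and $\ell$ is the sum of the initial variables. The nature of $S$ and the growth of $s_n$ are not determined in [G].

We allow any positive real coefficients $c_{a,\gamma}$, any $\tau\ge0$, and any nonzero polynomial $\ell$ with nonnegative coefficients and $\ell(0)=0$. Put $s_{n,h}=[t^n]\ell(P_h)$. When $s_n>0$, define the random height $H_n$ by $\mathbb P(H_n=h)=s_{n,h}/s_n$.

### 1.2. Previous results

**One colour.** Odlyzko [O1] proved $s_n\sim\rho^{-n}n^{-1}u(\log n)$ with $u$ periodic, under an aperiodicity condition. Teufl [T] treated more general one-variable equations, and Kutsenko [Ku] gave complete expansions. Di Vizio, Fernandes and Mishna [DFM] proved differential transcendence. All these results use a functional equation for $S(t)$ itself. With several colours, the line $t\tau$ is in general not invariant under $g$, and such an equation is not available.

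**AVL trees.** These form Giraudo's main synchronous example with several colours:
$$g=(y_1^2+2y_1y_2,\ y_1),\qquad\tau=(1,0),\qquad\ell=y_1.$$
Odlyzko [O2] announced the formula $s_n\sim\rho^{-n}n^{-1}u(\log n)$ for them; see also [Kn, §6.2.3]. According to Chizewer, Melczer, Munro and Pun [CMMP], the paper meant to contain the proof was never written. They proved the exponential rate $\log s_n=-n\log\rho+o(n)$, with $\rho=0.5219\ldots$, and analogous statements for a family of height recursions. They left the full formula open. To my knowledge, theirs is the best proved result.

### 1.3. New results

We use three hypotheses. They depend only on which monomials occur in $g$ and on the support of $\tau$.

- **(H1)** The unary rules form no cycle; that is, $g'(0)$ is nilpotent.
- **(H2)** The digraph with an arc $a\to b$ whenever $y_b$ occurs in $g_a$ is primitive (strongly connected and aperiodic). For some $h_0$, no coordinate of $P_{h_0}$ is the zero polynomial.
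- **(H3)** Let $T(\xi)_a=\max_{\gamma\in\Gamma_a}\gamma\cdot\xi$. For every $\xi\in\mathbb R^k$, either $T^h\xi\to0$, or some $T^h\xi$ has all coordinates positive or all coordinates negative.

Hypothesis (H1) follows from Giraudo's finiteness hypotheses. Hypothesis (H3) is a tropical analogue of the Pisot condition. It holds, for example, if the rules whose inputs all have the same colour already give a primitive digraph. In that case all coordinates of $T^h\xi$ eventually have the sign ($+$, $0$ or $-$) of $\max_a\xi_a$. It also holds for all the trees of Theorem C.

Call $g$ *quasi-homogeneous* if there are $v\in(0,\infty)^k$ and $\Lambda>0$ with $\gamma\cdot v=\Lambda v_a$ for all $a$ and all $\gamma\in\Gamma_a$. Let $q$ be the gcd of all differences between two exponents occurring in the same polynomial $P_{h,a}$, for $h\ge h_0$.

**Theorem A.** *Assume (H1)–(H3).*

1. *The radius of convergence $\rho$ of $S$ is finite and positive, and $S(t)\asymp\log\frac1{\rho-t}$ as $t\uparrow\rho$. In particular, $S$ is transcendental.*
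2. *Suppose $g$ is not quasi-homogeneous. Then $q\ge1$, and there is a nonempty set $\mathcal R\subset\mathbb Z/q\mathbb Z$ such that, for large $n$,*
$$s_n\asymp\frac{\rho^{-n}}n\ \text{ if } n\bmod q\in\mathcal R,\qquad s_n=0\ \text{ otherwise.}$$
*In the first case, $\mathbb P(|H_n-h(n)|\ge j)=O(2^{-j/k})$ uniformly in $n$ and $j$, for some $h(n)\asymp\log n$.*
3. *If $g$ is quasi-homogeneous, then $n\rho^ns_n$ is unbounded.*

Thus the exponent $-1$ plays the role for synchronous languages that $-3/2$ plays for irreducible algebraic systems in the Drmota–Lalley–Woods theorem [FS, Theorem VII.6].

**Theorem B.** *In case 2 of Theorem A, suppose that $q=1$ and that $P_h(\rho)=p+O(\kappa^h)$ with $0<\kappa<1$. Let $\lambda$ be the Perron eigenvalue of $g'(p)$, and let $\lambda'$ be the largest modulus of the other eigenvalues ($\lambda'=0$ if $k=1$). Then $\lambda>1$. Choose $\sigma\ne1/\lambda$ with $\max(\kappa,\lambda'/\lambda)<\sigma<1$, and put $\delta=\min(1,-\log_\lambda\sigma)$.*

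*The limit $\Theta(z)=\lim_hP_h(\rho e^{z/\lambda^h})$ is entire and satisfies*
$$\Theta(\lambda z)=g(\Theta(z)),\qquad \ell(\Theta(z))=\int_0^\infty e^{zx}w(x)\,dx,$$
*where $w$ is positive and analytic on $(0,\infty)$. Put $\psi(x)=\lambda^xw(\lambda^x)$ and $u(x)=\sum_{h\in\mathbb Z}\psi(x-h)$. Then $u$ is positive, real-analytic and $1$-periodic, with mean $\ell(p)/\log\lambda$. For $x=\log_\lambda n$,*
$$s_n=\frac{\rho^{-n}}n\Big(u(x)+O(n^{-\delta})\Big),\qquad \sum_{h\in\mathbb Z}\Big|\mathbb P(H_n=h)-\frac{\psi(x-h)}{u(x)}\Big|=O(n^{-\delta}),$$
*and $\mathbb EH_n=x+u_1(x)+O(n^{-\delta})$, where $u_1$ is analytic and $1$-periodic. If $S\in\mathbb Z[[t]]$ and $u$ is not constant, then $S$ is not D-finite.*

A binary tree is *$K$-balanced* if sibling subtrees always differ in height by at most $K$ [F]. AVL trees are the case $K=1$.

**Theorem C.** *For every $K\ge1$, the asymptotic formulas of Theorem B hold, with some $\delta>0$, for $K$-balanced binary trees with $n$ leaves. Here $\ell(p)=1/(2K+1)$, and $\lambda$ is the positive root of*
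$$(2K+1)z^{K+1}=(2K+2)z^K+2(z^{K-1}+\dots+z+1).$$
*For AVL trees, $\lambda=(2+\sqrt{10})/3$ and*
$$s_n=\frac{\rho^{-n}}{n}\Big(u(\log_\lambda n)+O(1/n)\Big),\qquad \mathbb EH_n=\log_\lambda n+u_1(\log_\lambda n)+O(1/n).$$
*In this case $u$ is not constant and $S$ is not D-finite.*

In particular, a uniform AVL tree has height $(1.277\ldots)\log_2n+O(1)$ in probability. Nonconstancy of $u$ is proved here only for $K=1$. Section 6 shows that neither (H3) nor the convergence assumption of Theorem B can be dropped.

**Method.** Tilting the coefficients at $t=\rho$ gives a multitype branching process in a varying environment. Fourier inversion for Galton–Watson processes goes back to Dubuc and Seneta [DS], and Poincaré equations such as the one for $\Theta$ appear in [H, Ku]. Here the environment need not converge, so we work with all its subsequential limits.

## 2. The critical orbit

Assume (H1)–(H3). We write $\|\cdot\|$ for the maximum norm. Absolute values and inequalities of vectors are taken coordinatewise. The positive constants $c,C$ may change from line to line. Let $D=\deg g$, and choose $N$ such that any two colours are joined by a path of length $N$.

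By (H1), every monomial of $g^k$ has degree at least $2$. Hence
$$g^j(sy)\le s^{2^{\lfloor j/k\rfloor}}g^j(y)\qquad(y\ge0,\ 0\le s\le1).\tag{1}$$
Also $\|g^k(y)\|\le C\|y\|^2$ near $0$. So there is $\varepsilon>0$ such that, for complex $y$ with $\|y\|\le\varepsilon$,
$$\|g^k(y)\|\le\|y\|/2,\qquad \|g^j(y)\|\le C\exp(-c2^{j/k}).\tag{2}$$

**Lemma 1.** *Let $y\in(0,\infty)^k$ have a bounded orbit. If $z\in\mathbb C^k$ satisfies $|z|\le y$ and $|z|\ne y$, then $g^j(z)\to0$.*

*Proof.* Every variable occurs in every coordinate of $g^N$. So $|g^N(z)|\le g^N(|z|)\le s\,g^N(y)$ for some $s<1$. Apply (1). ∎

There is $R$ such that $\min_ay_a>R$ implies $g^{kj}(y)\to\infty$. Consider the set of $t>0$ for which $P_h(t)\to0$. It is nonempty and open by (2), bounded by (H2), and downward closed by monotonicity. Write it as $(0,\rho)$; we show below that $\rho$ is the radius of convergence. Put $\mathbf y_h=P_h(\rho)$, with coordinates $y_{h,a}$.

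**Lemma 2.** *We have $c\le y_{h,a}\le C$ for all $a$ and all $h\ge h_0$.*

*Proof.* Since $\mathbf y_h\not\to0$, we have $\max_ay_{h,a}\ge\varepsilon$. Also $\min_ay_{h,a}\le R$, since otherwise the orbit of $t\tau$ would escape for some $t<\rho$.

For $h\ge h_0$ put $\xi_h=\log\mathbf y_h$. Then $\|\xi_{h+1}-T\xi_h\|\le C$, and $T$ is Lipschitz and positively homogeneous. We claim that there is an integer $L$ with this property: if $\|\xi_h\|\ge L$, then $\|\xi_{h+j}\|\le\|\xi_h\|/2$ for some $1\le j\le L$.

Otherwise choose a counterexample $h_L$ for each $L$. Along a subsequence, $\xi_{h_L}/\|\xi_{h_L}\|$ converges to some $\xi$, and then $\xi_{h_L+j}/\|\xi_{h_L}\|\to T^j\xi$ for every $j$. So every $T^j\xi$ has norm at least $1/2$, a nonnegative coordinate and a nonpositive coordinate. This contradicts (H3).

By the claim, $\xi_h$ returns to a sufficiently large fixed ball at intervals of at most $L$ steps. It is therefore bounded. ∎

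For $h\ge h_0$ define positive integer random variables by
$$\mathbb P(X_{h,a}=n)=\rho^n[t^n]P_{h,a}(t)/y_{h,a}.$$
To sample $X_{h+1,a}$, choose $\gamma\in\Gamma_a$ with probability
$$\pi_{h,a}(\gamma)=c_{a,\gamma}\mathbf y_h^\gamma/y_{h+1,a}\ge c,$$
and add up $\gamma_b$ independent copies of $X_{h,b}$ for each $b$. The mean vectors $\mu_h=(\mathbb EX_{h,a})_a$ thus satisfy
$$\mu_{h+1}=M_h\mu_h,\qquad M_h(a,b)=\sum_\gamma\pi_{h,a}(\gamma)\gamma_b.$$
The row sums of $M_h$ lie in $[1,D]$. A product of $k$ consecutive matrices has row sums at least $2$, and a product of $N$ consecutive matrices has all entries at least $c$. With $m_h=\min_a\mu_{h,a}\ge1$, it follows that
$$\|\mu_h\|\le Cm_h,\qquad m_h\le m_{h+1}\le C_1m_h,\qquad m_{h+k}\ge2m_h,\tag{3}$$
for a fixed constant $C_1\ge2$.

**Lemma 3.** *For each $A>0$ there is $C_A$ such that $\|P_h(\rho e^s)\|\le C_A$ whenever $h\ge h_0$ and $\operatorname{Re}s\le A/m_h$. In particular, $\mathbb EX_{h,a}^2\le Cm_h^2$.*

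*Proof.* It suffices to treat real $s\ge0$. Put $L_{j,a}=\log\mathbb Ee^{sX_{j,a}}$. The inequalities $\log x\le x-1$ and $e^x-1\le xe^x$ give
$$L_{j+1}\le e^{D\|L_j\|}M_jL_j.$$
Suppose $sm_h\le c_0$, where $c_0$ is a small constant. Then $L_{h_0}\le2s\mu_{h_0}$. By (3), $\sum_{i<h}\|\mu_i\|\le Cm_h$. Induction on $j\le h$ therefore gives
$$L_j\le2s\mu_j\exp\Big(4Ds\sum_{h_0\le i<j}\|\mu_i\|\Big)\le4s\mu_j.$$
This proves the bound for $A=c_0$.

For general $A$, use (3) to fix $j$ with $Am_{h-j}/m_h\le c_0$ for all $h\ge h_0+j$, and write $P_h=g^j\circ P_{h-j}$. The finitely many remaining $h$ only affect the constant. ∎

**Proof of Theorem A(1).** Let $s>0$ be small, and let $h^*$ be the first index with $sm_{h^*}\ge1$. By (3), $h^*\asymp\log(1/s)$. For $h_0\le h<h^*$, Jensen's inequality and Lemma 2 give $c\le P_{h,a}(\rho e^{-s})\le C$.

The variable $Y=X_{h^*,a}/m_{h^*}$ has $\mathbb EY\ge1$ and $\mathbb EY^2\le C$, with $C\ge1$. Hence $\mathbb Ee^{-Y}\le\mathbb Ee^{-Y/C}\le1-1/(2C)$. So $P_{h^*}(\rho e^{-s})\le(1-c)\mathbf y_{h^*}$, and by (1) the terms with $h\ge h^*$ contribute $O(1)$ to $S(\rho e^{-s})$.

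Thus $S(\rho e^{-s})\asymp\log(1/s)$, and $\rho$ is the radius of convergence. By Puiseux's theorem, no algebraic function has this growth. ∎

## 3. Limit systems and coefficient estimates

By (3), Lemma 3 and Montel's theorem, every sequence of indices $h\to\infty$ has a subsequence along which, for all $j\in\mathbb Z$,
$$m_{h+j}/m_h\to r_j,\qquad P_{h+j}(\rho e^{z/m_h})\to\Psi_j(z)\quad\text{locally uniformly on }\mathbb C.$$
We call $(\Psi_j)_{j\in\mathbb Z}$ a *limit system*. It satisfies $\Psi_{j+1}=g\circ\Psi_j$, and $r_j\to0$ as $j\to-\infty$. Lévy's continuity theorem and the uniform exponential moments give random variables $W_{j,a}\ge0$ such that, uniformly in $j$,
$$\Psi_{j,a}(z)=p_{j,a}\mathbb Ee^{zW_{j,a}},\qquad p_{j,a}\asymp1,\qquad\mathbb EW_{j,a}\asymp r_j,\qquad\mathbb EW_{j,a}^2\le Cr_j^2.\tag{4}$$
These variables obey the branching rule of Section 2, with $p_j$ in place of $\mathbf y_h$.

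**Proof of Theorem A(3).** In a limit system, let $e_j$ and $V_j$ be the vectors of means and variances, and let $M_j$ be the mean matrices. Quasi-homogeneity gives $M_jv=\Lambda v$. So the vectors $f_j=(e_{j,a}/(\Lambda^jv_a))_a$ evolve by stochastic matrices, and products of $N$ consecutive such matrices have all entries at least $c$.

The quantity $\min f_j$ is nondecreasing in $j$, and $\max f_j\le C\min f_j$. Hence $f_j$ is bounded for $j\le0$. The difference $\max f_j-\min f_j$ contracts by a fixed factor every $N$ steps, so it vanishes for all $j$. Thus $e_j$ is proportional to $v$, and $\gamma\cdot e_j$ does not depend on $\gamma\in\Gamma_a$.

The law of total variance now gives $V_{j+1}=M_jV_j$. Since $V_j\le Cr_je_j$, we get $V_0\le Cr_je_0$ for every $j\le0$. Hence $V_0=0$.

This holds in every limit system, so $X_{h,a}/\mu_{h,a}\to1$ in probability. Fix a monomial $y^\alpha$ of $\ell$ and a number $0<\vartheta<1/2$. For large $h$, the sum of $\rho^ns_{n,h}$ over $|n/(\alpha\cdot\mu_h)-1|\le\vartheta$ is at least a constant $c$ independent of $\vartheta$. If $\rho^ns_n=O(1/n)$, this sum would be $O(\vartheta)+o(1)$, a contradiction. ∎

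For the rest of this section, $g$ is not quasi-homogeneous. The next lemma is the main estimate.

**Lemma 4.** *We have $q\ge1$. There are $\beta,\eta,s_0>0$ such that*
$$\|P_h(\rho e^s)\|\le C\exp\big(-c(m_h|s|)^\beta\big)\qquad(h\ge h_0)\tag{5}$$
*in each of the following regions:*

- *(a) $|s|\le s_0$ and $\operatorname{Re}s\le\eta|s|$;*
- *(b) $0\le\operatorname{Re}s\le A/m_h$ and $|\operatorname{Im}s|\le\pi/q$, for any fixed $A$, with constants depending on $A$.*

*Proof.* **Step 1.** *In every limit system, $\Psi_j(z)\to0$ as $j\to+\infty$, for each $z\ne0$ with $\operatorname{Re}z\le0$.*

We have $|\Psi_j(z)|\le p_j$. By Lemma 1 it suffices to rule out equality for all $j\in\mathbb Z$. Since $\mathbb EW_{j,a}>0$, equality forces $z=i\theta$. Put $\omega=2\pi/|\theta|$. Each $W_{j,a}$ is then supported on $x_{j,a}+\omega\mathbb N$ for some $x_{j,a}\in[0,\omega)$. Consequently
$$x_{j,a}\le\mathbb EW_{j,a}\le x_{j,a}+\mathbb EW_{j,a}^2/\omega.$$
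By (4), $x_{j,a}\asymp r_j$ for all sufficiently negative $j$.

Equality in the triangle inequality for $\Psi_{j+1}=g\circ\Psi_j$ gives
$$x_{j+1,a}\equiv\gamma\cdot x_j\pmod\omega\qquad\text{for all }\gamma\in\Gamma_a.$$
For sufficiently negative $j$, both sides lie in $(0,\omega)$ and so are equal.

Let $\bar M$ be the matrix whose $a$-th row is the average of $\Gamma_a$. It is primitive. For such $j$ and all $n\ge0$ we have $x_j=\bar M^nx_{j-n}$, with $x_{j-n}>0$. By Perron–Frobenius theory, the images of the positive cone under $\bar M^n$ shrink to the Perron ray. So $x_j$ is a Perron eigenvector, with eigenvalue $\Lambda$ say. Then $\gamma\cdot x_j=x_{j+1,a}=\Lambda x_{j,a}$ for all $\gamma\in\Gamma_a$. This makes $g$ quasi-homogeneous, a contradiction.

**Step 2.** *There is an integer $n\ge\max(h_0,2)$ such that*
$$\|P_{h+kn}(\rho e^{z/m_h})\|\le\varepsilon\quad\text{whenever } h\ge n,\ 1\le|z|\le C_1,\ \operatorname{Re}z\le|z|/n.$$

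Otherwise take a counterexample $(h_n,z_n)$ for each $n$. Pass to a subsequence that defines a limit system and along which $z_n\to z$. By Step 1, $\|\Psi_{kj}(z)\|<\varepsilon$ for some $j\ge0$. So $\|P_{h_n+kj}(\rho e^{z_n/m_{h_n}})\|<\varepsilon$ for large $n$. By (2), this persists when $j$ is replaced by $n$, a contradiction.

**Step 3: region (a).** Put $\eta=1/n$, $s_0=1/m_n$ and $\beta=\log2/(k\log C_1)$. For $s\ne0$ in the region, let $i\ge n$ be the first index with $m_i|s|\ge1$. Then $m_i|s|\le C_1$.

If $h<i+kn$, then $m_h|s|$ is bounded and Lemma 3 applies. Otherwise, Step 2 and (2) give $\|P_h(\rho e^s)\|\le C\exp(-c2^{(h-i)/k})$. Since $m_h|s|\le C_1^{h-i+1}$, this implies (5).

**Step 4: region (b).** If $q=0$, every $P_{h,a}$ with $h\ge h_0$ is a monomial. Then $|P_h(\rho e^{i\theta})|=\mathbf y_h$, which contradicts (a). So $q\ge1$.

For $0<|\theta|\le\pi/q$, some $P_{h,a}$ has two exponents $n',n''$ with $e^{in'\theta}\ne e^{in''\theta}$. Hence $|P_{h,a}(\rho e^{i\theta})|<y_{h,a}$, and Lemma 1 gives $P_j(\rho e^{i\theta})\to0$. The open sets $\{t:\|P_{kj}(t)\|<\varepsilon\}$ increase with $j$. So one of them contains the compact arcs $\{\rho e^{i\theta}:s_0/2\le|\theta|\le\pi/q\}$.

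For $|s|>s_0$ in region (b) and large $h$, we therefore get $\|P_h(\rho e^s)\|\le C\exp(-c2^{h/k})$, which implies (5). If $|s|\le s_0$, then either $s$ lies in region (a), or $m_h|s|\le A/\eta$ and Lemma 3 applies. Finitely many $h$ only affect the constants. ∎

**Lemma 5.** *For every limit system and every $\alpha\in\mathbb N^k\setminus\{0\}$,*
$$\Psi_0(z)^\alpha=\int_0^\infty e^{zx}w_\alpha(x)\,dx,$$
*where $w_\alpha>0$ on $(0,\infty)$. The function $w_\alpha$ extends holomorphically to a sector $|\arg x|<\vartheta$, in which $|w_\alpha(x)|\le Ce^{-\operatorname{Re}x}$.*

*Proof.* By (4), $\Psi_j^\alpha$ is the transform of a nonzero finite positive measure on $[0,\infty)$. By Lemma 4(a), it is $O(e^{-c|z|^\beta})$ for $\operatorname{Re}z\le\eta|z|$, with constants depending on $j$ and $\alpha$. So the measure has the bounded continuous density
$$\frac1{2\pi i}\int_{\operatorname{Re}z=1}\Psi_j(z)^\alpha e^{-zx}\,dz.$$
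Choose $0<\vartheta<\arcsin\eta$. For $x>0$ we may bend the contour to the rays $1+re^{\pm i(\pi/2-\vartheta)}$, $r\ge0$. On these rays, $|e^{-zx}|\le e^{-\operatorname{Re}x}$ whenever $|\arg x|<\vartheta$. This gives the extension and the bound.

In particular, the density of each $W_{-k,a}$ is positive on $(0,\infty)$ outside a discrete set. Now $\Psi_0^\alpha$ is a polynomial in $\Psi_{-k}$ with nonnegative coefficients, all of whose monomials have degree at least $2$. So $w_\alpha$ is a positive combination of convolutions of at least two such densities. It is therefore positive at every $x>0$. ∎

**Proof of Theorem A(2).** For $h\ge h_0$, all exponents of $P_{h,a}$ have the same residue $\nu_{h,a}$ modulo $q$. We have $\nu_{h+1,a}=\gamma\cdot\nu_h$ for any $\gamma\in\Gamma_a$, so the sequence $\nu_h$ is eventually periodic. Let $\mathcal R$ be the set of residues that equal $\alpha\cdot\nu_h$ for some monomial $y^\alpha$ of $\ell$ and infinitely many $h$. For large $n$ outside these classes, $s_n=0$.

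For $n\equiv\alpha\cdot\nu_h$, Cauchy's formula reads
$$\rho^n[t^n]P_h^\alpha=\frac q{2\pi m_h}\int_{|\xi|\le\pi m_h/q}P_h\big(\rho e^{(1+i\xi)/m_h}\big)^\alpha e^{-(1+i\xi)n/m_h}\,d\xi.\tag{6}$$
Lemma 4(b) gives
$$n\rho^ns_{n,h}\le C\,(n/m_h)\,e^{-n/m_h}.\tag{7}$$
Each interval $[2^i,2^{i+1})$ contains at most $k$ of the terms $m_h$. Summing (7) therefore gives $n\rho^ns_n\le C$.

For the lower bound, suppose that $n\rho^ns_n\to0$ along a sequence $n\to\infty$ in one class of $\mathcal R$. By periodicity and (3), we can choose a fixed $\alpha$ and indices $h$ with $n\equiv\alpha\cdot\nu_h$ and $1\le n/m_h\le C$. Pass to a subsequence that defines a limit system and along which $n/m_h\to x$. Dominated convergence in (6) gives
$$n\rho^n[t^n]P_h^\alpha\to q\,x\,w_\alpha(x).$$
This limit is positive by Lemma 5, a contradiction.

Finally, take $h(n)=\min\{h:m_h\ge n\}$. The height bound follows from (3), (7) and the lower bound. ∎

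## 4. Proof of Theorem B

By Lemma 2, $p>0$, so $J=g'(p)$ is primitive. Put $J_h=g'(\mathbf y_h)=J+O(\kappa^h)$. In Steps 1 and 2 we weight the maximum norm by a Perron eigenvector, so that $\|J\|=\lambda$.

**Step 1: first derivatives.** The vectors $b_h=\rho P_h'(\rho)$ satisfy $b_{h+1}=J_hb_h$. Hence $b_h/\lambda^h$ is bounded, and
$$b_{h+1}/\lambda^{h+1}=(J/\lambda)(b_h/\lambda^h)+O(\kappa^h).$$
Projecting onto the Perron line and its invariant complement gives
$$b_h=\lambda^h\big(v+O(\sigma^h)\big),\tag{8}$$
with $v$ on the Perron line. For large $h$ we have $b_h>0$ and $J_h\ge(1-C\kappa^h)J$ entrywise, so $v>0$. Since $b_{h,a}=y_{h,a}\mu_{h,a}$, the ratio $m_h/\lambda^h$ has a positive limit. By (3), $\lambda>1$.

**Step 2: convergence on discs.** Put $\Phi_h(z)=P_h(\rho e^{z/\lambda^h})$. Fix $|z|\le1$ and let $s=z/\lambda^h$. For $0\le j\le h$ write
$$U_j(s)=P_j(\rho e^s)-\mathbf y_j=sb_j+R_j(s).$$
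Lemma 3 and Cauchy's estimates give $U_j=O(\lambda^j|s|)$ and $R_j=O(\lambda^{2j}|s|^2)$. Moreover,
$$R_{j+1}=J_jR_j+G_j(U_j),\qquad\text{where }G_j(x)=g(\mathbf y_j+x)-g(\mathbf y_j)-J_jx.$$
The polynomial map $G_j$ has no terms of degree below $2$, and its coefficients converge at rate $O(\kappa^j)$.

Let $E_j=\|R_{j+1}(s/\lambda)-R_j(s)\|$. By (8),
$$\|U_{j+1}(s/\lambda)-U_j(s)\|\le C|s|\lambda^j\sigma^j+E_j.$$
Subtracting the two recurrences gives
$$E_{j+1}\le\lambda(1+C\lambda^j|s|)E_j+C|s|^2\lambda^{2j}\sigma^j,\qquad E_0\le C|s|^2.$$
The product $\prod_{j<h}(1+C\lambda^j|s|)$ is bounded. Since $\lambda\sigma\ne1$, we obtain
$$E_h\le C|s|^2\lambda^h\Big(1+\sum_{j<h}(\lambda\sigma)^j\Big)\le C\lambda^{-\delta h}.$$
Thus $\Phi_{h+1}-\Phi_h=O(\lambda^{-\delta h})$ on the unit disc. The identity $\Phi_{h+j}(\lambda^jz)=g^j(\Phi_h(z))$ extends this to every disc. So the limit $\Theta$ is entire, it satisfies $\Theta(\lambda z)=g(\Theta(z))$, and
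$$\Phi_h-\Theta=O(\lambda^{-\delta h})\quad\text{on compact sets.}\tag{9}$$

Up to a positive rescaling of $z$, $\Theta$ is the function $\Psi_0$ of a limit system. Lemma 5 therefore provides $w$. It also shows that the series defining $u$ converges locally uniformly in a horizontal strip. So $u$ is positive and analytic, and
$$\int_0^1u=\frac1{\log\lambda}\int_0^\infty w=\frac{\ell(p)}{\log\lambda}.$$

**Step 3: inversion.** By Lemma 4(b), $\|\Phi_h(z)\|\le Ce^{-c|z|^\beta}$ for $0\le\operatorname{Re}z\le1$ and $|\operatorname{Im}z|\le\pi\lambda^h$. The same bound holds for $\Theta$ on the whole strip. Choose $B\ge5$ such that this bound is at most $\varepsilon/2$ for $|z|\ge B$.

Let $z=1+i\xi$, with $|\xi|\le\pi\lambda^h$ and $B\lambda^j\le|z|<B\lambda^{j+1}$ for some $j\ge0$. Then $j\le h$. The points $\Phi_{h-j}(z/\lambda^j)$ and $\Theta(z/\lambda^j)$ lie in the ball of radius $\varepsilon/2$, and by (9) they differ by $O(\lambda^{-\delta(h-j)})$. By (2) and Cauchy's estimates, $\ell\circ g^j$ has Lipschitz constant at most $C\exp(-c2^{j/k})$ on that ball. Hence
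$$|\ell(\Phi_h(z))-\ell(\Theta(z))|\le C\lambda^{-\delta(h-j)}\exp(-c2^{j/k}).$$
Use (9) for $|z|<B$, and sum over $j$. The integral of this difference over $|\xi|\le\pi\lambda^h$ is then $O(\lambda^{-\delta h})$. So is the integral of $|\ell(\Theta(1+i\xi))|$ over $|\xi|>\pi\lambda^h$.

Cauchy's formula (6), with $\lambda^h$ in place of $m_h$, now gives
$$\rho^ns_{n,h}=\lambda^{-h}\Big(w(n/\lambda^h)+O\big(\lambda^{-\delta h}e^{-n/\lambda^h}\big)\Big)\qquad(h\ge0).$$
Put $x=\log_\lambda n$, and set $s_{n,h}=0$ for $h<0$. After multiplication by $n$, the error term is $O(n^{-\delta}(n/\lambda^h)^{1+\delta}e^{-n/\lambda^h})$. The terms $\psi(x-h)$ with $h<0$ are exponentially small by Lemma 5. Therefore
$$\sum_{h\in\mathbb Z}(1+|x-h|)\,\big|n\rho^ns_{n,h}-\psi(x-h)\big|=O(n^{-\delta}).\tag{10}$$
Since $\min u>0$, all three asymptotic formulas follow, with
$$u_1(x)=\frac1{u(x)}\sum_{h\in\mathbb Z}(h-x)\psi(x-h).$$

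**Step 4: D-finiteness.** We use the theorems of Chudnovsky–André and Katz; see [DGS], and [BRS, §2.2] for their use in enumeration. They imply the following statement. *If a series with integer coefficients and positive radius of convergence is D-finite, then its minimal differential equation has only regular singular points, with rational exponents.*

Suppose $S$ is such a series. Then $F(t)=tS'(t)\log(\rho/t)$ is, near $\rho$, a finite sum of terms $(\rho-t)^r\log^j(\rho-t)\,f(t)$, with $r\in\mathbb Q$ and $f$ holomorphic. If such a function is bounded as $t\uparrow\rho$, it converges.

On the other hand, the formula for $s_n$ gives, as $s\downarrow0$,
$$F(\rho e^{-s})=s\sum_nn\rho^ns_ne^{-ns}=\int_0^\infty u(\log_\lambda x-\log_\lambda s)\,e^{-x}dx+o(1).$$
The integral is a periodic function of $-\log_\lambda s$, with Fourier coefficients $\hat u(m)\,\Gamma(1+2\pi im/\log\lambda)$. The gamma function has no zeros. So convergence of $F$ forces $u$ to be constant. ∎

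## 5. Proof of Theorem C

Let $x_h(t)$ count the $K$-balanced trees of height $h$ by their leaves. Then $x_0=t$, $x_h=0$ for $h<0$, and
$$x_{h+1}=x_h\,(x_h+2x_{h-1}+\dots+2x_{h-K})\qquad(h\ge0).\tag{11}$$
This is the system with $k=K+1$ colours given by
$$g_1=y_1(y_1+2y_2+\dots+2y_{K+1}),\qquad g_a=y_{a-1}\ \ (a\ge2),\qquad\tau=(1,0,\dots,0),\qquad\ell=y_1.$$

### 5.1. The hypotheses

Hypotheses (H1) and (H2) are immediate, with $h_0=K$. We have $x_2=2t^3+t^4$. Each later $x_h$ is $x_2$ times a nonzero polynomial with nonnegative coefficients, so $q=1$. Quasi-homogeneity would require $2v_1=v_1+v_2=\Lambda v_1$ and $v_1=\Lambda v_2$, which is impossible.

For (H3), the orbits of $T$ are described by
$$\xi_{h+1}=\xi_h+\max(\xi_h,\dots,\xi_{h-K}).$$
If $\xi_h>0$ for some $h\ge0$, then all later terms are positive. Otherwise $\xi_h\le0$ for all $h\ge0$. In that case, if $\xi_h<0$ for some $h\ge K$, then all later terms are negative. In the remaining case, $\xi_h=0$ for all $h\ge K$.

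### 5.2. The critical orbit converges geometrically

Let $x_*$ and $x^*$ be the lower and upper limits of $x_h(\rho)$. They are positive and finite by Lemma 2. A diagonal argument gives a two-sided solution $(z_j)_{j\in\mathbb Z}$ of (11), with values in $[x_*,x^*]$ and with $z_1=x^*$. Every $z_j$ is less than $1$, because $z_{j+1}>z_j^2$ and the solution is bounded.

Subtracting two instances of (11) gives
$$\frac{z_2}{z_1}-\frac{z_1}{z_0}=z_1+z_0-2z_{-K}.\tag{12}$$
Since $z_1$ is a maximum, the left side is at most $(z_0-z_1)/z_0$ and the right side is at least $z_0-z_1$. Thus $(z_0-z_1)(1/z_0-1)\ge0$, which forces $z_0=z_1$.

Repeating the argument gives $z_j=x^*$ for all $j\le1$. Hence $x^*=p_0$, where $p_0=1/(2K+1)$. The same argument with the inequalities reversed gives $x_*=p_0$. So $\mathbf y_h\to p=(p_0,\dots,p_0)$.

The characteristic polynomial of $g'(p)$ is
$$\chi(z)=z^{K+1}-(1+p_0)z^K-2p_0(z^{K-1}+\dots+1).$$
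It satisfies $\chi(0)\ne0$, $\chi(1)=-1$, and
$$(z-1)\chi(z)=z^{K+1}\Big(z-2-p_0+\frac{1-p_0}z\Big)+2p_0.$$
For $z=e^{i\theta}\ne1$, the bracket has real part $(2-p_0)\cos\theta-2-p_0<-2p_0$. So $\chi$ has no zero on the unit circle, and $p$ is a hyperbolic fixed point.

By the stable manifold theorem, $\mathbf y_h=p+O(\kappa^h)$ for every $\kappa<1$ exceeding the moduli of the eigenvalues inside the unit circle. Theorem B therefore applies.

For $K=1$ the eigenvalues are $\lambda=(2+\sqrt{10})/3=1.720759\ldots$ and $(2-\sqrt{10})/3=-0.387\ldots$. We may take $\kappa=0.4$ and $\sigma=1/2<1/\lambda$. This gives $\delta=1$.

### 5.3. For AVL trees, $u$ is not constant

Put $a=1/\lambda=0.581138\ldots$. The equation for $\Theta$ reads
$$\Theta_1(\lambda z)=\Theta_1(z)\big(\Theta_1(z)+2\Theta_1(az)\big),\qquad\Theta_1(0)=\tfrac13.$$
Take a random variable with density $3w$, and rescale it to a variable $W$ of mean $1$. Then $\lambda W$ has the law of $W'+BW''$. Here $W',W'',B$ are independent, $W'$ and $W''$ are copies of $W$, and $B$ equals $1$ or $a$ with probabilities $1/3$ and $2/3$.

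Write $W=1+dV$, where $d=(1-a)/3=0.13962\ldots$. Since $\lambda=1+(1+2a)/3$,
$$\lambda V\overset{\text{law}}=V'+\begin{cases}V''+2&\text{with probability }1/3,\\ aV''-1&\text{with probability }2/3.\end{cases}$$
Put $v_j=\mathbb EV^j$ and $\Delta_j=\lambda^j-1-(1+2a^j)/3$. Then $v_1=0$, and expanding powers gives
$$\begin{aligned}\Delta_2v_2&=2,\\ \Delta_3v_3&=2+2(1-a^2)v_2,\\ \Delta_4v_4&=6+(8+4a^2)v_2+\tfrac83(1-a^3)v_3+6(\lambda^2-1)v_2^2.\end{aligned}$$
Here $\Delta_2=1.40253\ldots$, $\Delta_3=3.63101\ldots$ and $\Delta_4=7.35822\ldots$. Hence
$$v_2=1.4259\ldots,\qquad v_3=1.0709\ldots,\qquad v_4=6.191\ldots.$$
Consider the polynomial
$$Q(x)=(x+1.8)(2-x)(x-4)^2=-x^4+8.2x^3-14x^2-25.6x+57.6.$$
The moments give
$$\mathbb EQ(V)>-6.2+8.2(1.06)-14(1.43)+57.6>40.\tag{13}$$

Suppose $u$ is constant. It then equals its mean $1/(3\log\lambda)$. Since $xw(x)\le u(\log_\lambda x)$, the density $3w(x)$ is at most $1/(x\log\lambda)$. This bound is invariant under rescaling, so it holds for the density of $W$.

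On $I=[-1.8,2]$, the density of $V$ is therefore at most
$$\frac d{(1+dx)\log\lambda}\le0.258\,(1-dx+0.027x^2).$$
Here we used $\log\lambda=0.5427\ldots$ and $d^2/(1-1.8d)<0.027$. The polynomial $Q$ is nonnegative on $I$ and nonpositive elsewhere. Direct integration gives
$$\int_IQ=145.70\ldots,\qquad\int_IxQ=-36.93\ldots,\qquad\int_Ix^2Q=101.80\ldots.$$
Thus
$$\mathbb EQ(V)\le0.258\,\big(145.71+0.14\cdot36.94+0.027\cdot101.81\big)<39.7,$$
which contradicts (13). So $u$ is not constant, and $S$ is not D-finite by Theorem B. ∎

## 6. The role of the hypotheses

Each system below has integer coefficients. It is realised by a synchronously unambiguous bud generating system whose ground operad is free, with one generator per rule.

**Some hypothesis beyond (H1) is needed for transcendence.** Take $g=(y_1y_2+y_1y_2^2,\ y_2^2)$, $\tau=(1,1)$ and $\ell=y_1$. By induction, $P_{h,1}=\sum_{2^h\le n<2^{h+1}}t^n$. So $S=t/(1-t)$.

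**Hypothesis (H3) cannot be dropped from the estimates of Theorem A.** Take $g=(2y_1R,\ y_2R)$ with $R=y_1y_2+y_1^2y_2^2$, and take $\tau=(1,1)$ and $\ell=y_2$. Then (H1) and (H2) hold, and $g$ is not quasi-homogeneous. We have
$$P_h=(2^{h/2}Z_h,\ 2^{-h/2}Z_h),\qquad Z_0=t,\qquad Z_{h+1}=\sqrt2\,(Z_h^3+Z_h^5).$$
The radius of convergence of $S=\sum_h2^{-h/2}Z_h$ is the positive fixed point of this recurrence, and $S$ is finite there. So both the logarithmic law and the order $\rho^{-n}/n$ fail.

**The oscillation need not be periodic.** Odlyzko's one-colour law does not extend to all systems covered by Theorem A(2).

**Proposition 6.** *There is a three-colour system with integer coefficients that satisfies the hypotheses of Theorem A(2) with $q=1$, and for which no continuous periodic function $u$ satisfies $n\rho^ns_n=u(\log n)+o(1)$.*

*Proof.* Let $\Sigma\subset\mathbb R^3$ be the standard simplex, $o$ its centre, and $e_1=(1,0,0)$. On the plane $z_1+z_2+z_3=0$, choose a rational linear map $A$ with determinant $1$ and trace $1/2$. Its eigenvalues are $e^{\pm i\theta}$, and $\theta/\pi$ is irrational because $1/2$ is not an algebraic integer. The map $A$ preserves a positive definite rational quadratic form $\mathcal N$, which we normalise by $\mathcal N(e_1-o)=1$.

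Fix a small rational $r>0$. Approximate $\min(1,r/\sqrt x)$ uniformly on $\mathcal N(\Sigma-o)$ by a polynomial $\varphi\in\mathbb Q[x]$ with $\varphi(1)=r$ and $\varphi(r^2)=1$. For a close enough approximation, the polynomial map
$$f(o+z)=o+\varphi(\mathcal N(z))\,Az$$
sends $\Sigma$ into its interior. For $h\ge1$ we have $f^h(e_1)=o+rA^h(e_1-o)$. The first coordinate of this point is $\frac13+c_0\cos(h\theta+\theta_0)$, with $c_0\ne0$.

Put $Y=y_1+y_2+y_3$. Pólya's theorem [HLP, Theorem 56] says that a form positive on $\Sigma$ has all coefficients positive after multiplication by a large power of $Y$. So for large $M$, each $Y^Mf_a(y/Y)$ is a form with all coefficients positive. Let the positive integer $L$ clear their denominators, and set
$$g(y)=L(1+Y)\,Y^Mf(y/Y),\qquad\tau=e_1,\qquad\ell=y_1.$$
Each $g_a$ contains every monomial of degrees $M$ and $M+1$. Hence all the required hypotheses hold.

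Let $G(t)=L(t^M+t^{M+1})$. Then $P_h(t)=G^h(t)\,f^h(e_1)$. The one-colour system $G$ has the same $\rho$ and a constant critical orbit. Applying (10) to it gives
$$n\rho^ns_n=U(\log_\lambda n)+o(1),\qquad U(x)=\sum_{h\in\mathbb Z}\big(\tfrac13+c_0\cos(h\theta+\theta_0)\big)\psi(x-h).$$
For $\omega\in\theta+2\pi\mathbb Z$, the mean value of $U(x)e^{-i\omega x}$ over $[0,\infty)$ is $\frac12c_0e^{i\theta_0}\hat\psi(\omega)$.

Moreover, $|\hat\psi(\omega)|=\hat\psi(0)\,|\mathbb EW^{-i\omega/\log\lambda}|$. Here $\mathbb EW=1$, and $\lambda W$ is distributed as a sum of a random number, $M$ or $M+1$, of independent copies of $W$. So $\lambda\ge M$ and $\operatorname{Var}W\le1/(4\lambda(\lambda-1))$. For large $M$, both $\hat\psi(\theta)$ and $\hat\psi(\theta+2\pi)$ are therefore nonzero.

Thus the uniformly continuous function $U$ has two incommensurable frequencies. It cannot be asymptotic to a continuous periodic function. ∎

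## References

- **[BRS]** A. Bostan, K. Raschel, B. Salvy, *Non-D-finite excursions in the quarter plane*, J. Combin. Theory Ser. A 121 (2014), 45–63.
- **[CMMP]** J. Chizewer, S. Melczer, J. I. Munro, A. Pun, *Enumeration and succinct encoding of AVL trees*, AofA 2024, LIPIcs 302, 2:1–2:12; extended version arXiv:2311.15511.
- **[DFM]** L. Di Vizio, G. Fernandes, M. Mishna, *Inhomogeneous order 1 iterative functional equations with applications to combinatorics*, arXiv:2309.07680.
- **[DGS]** B. Dwork, G. Gerotto, F. J. Sullivan, *An Introduction to G-Functions*, Princeton University Press, 1994.
- **[DS]** S. Dubuc, E. Seneta, *The local limit theorem for the Galton–Watson process*, Ann. Probab. 4 (1976), 490–496.
- **[F]** C. C. Foster, *A generalization of AVL trees*, Comm. ACM 16 (1973), 513–517.
- **[FS]** P. Flajolet, R. Sedgewick, *Analytic Combinatorics*, Cambridge University Press, 2009.
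- **[G]** S. Giraudo, *Colored operads, series on colored operads, and combinatorial generating systems*, arXiv:1605.04697.
- **[H]** F. M. Hoppe, *Supercritical multitype branching processes*, Ann. Probab. 4 (1976), 393–401.
- **[HLP]** G. H. Hardy, J. E. Littlewood, G. Pólya, *Inequalities*, 2nd ed., Cambridge University Press, 1952.
- **[Kn]** D. E. Knuth, *The Art of Computer Programming*, Vol. 3, 2nd ed., Addison-Wesley, 1998.
- **[Ku]** A. A. Kutsenko, *Periodic oscillations of coefficients of power series that satisfy functional equations, a practical revision*, arXiv:2302.12646.
- **[O1]** A. M. Odlyzko, *Periodic oscillations of coefficients of power series that satisfy functional equations*, Adv. Math. 44 (1982), 180–205.
- **[O2]** A. M. Odlyzko, *Some new methods and results in tree enumeration*, Congr. Numer. 42 (1984), 27–52.
- **[T]** E. Teufl, *On the asymptotic behaviour of analytic solutions of linear iterative functional equations*, Aequationes Math. 73 (2007), 18–55.
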